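\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Multi-linear and multi-parameter operators of type $(\rho,\delta)$]{Sharp $L^p$ estimates for multi-linear and multi-parameter pseudo-differential operators of arbitrary type $(\rho,\delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all orders and exponents for which the $n$-linear, $d$-parameter pseudo-differential operators with symbols in a product H\"ormander class $S^m_{\rho,\delta}$ map products of Lebesgue or local Hardy spaces into $L^p$ or $bmo$. The type $(\rho_i,\delta_i)\in[0,1]^2$ is arbitrary in each parameter, and every critical case is decided. The theorem of Dai and Lu belongs to the case $\rho_i=1$, $\delta_i=0$.
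\end{abstract}
\maketitle
{\small {\bf Keywords:} Multi-linear and multi-parameter pseudo-differential operators; H\"ormander classes; critical order; product Hardy spaces.}

\section{Introduction}

\subsection{Background}
Let $n,d\ge1$ and $\R^N=\R^{N_1}\times\dots\times\R^{N_d}$, with points $x=(x^1,\dots,x^d)$. For $\xi=(\xi_1,\dots,\xi_n)\in(\R^N)^n$ put $\bar\xi_i=(\xi_1^i,\dots,\xi_n^i)$. Given $m\in\R^d$ and $\rho,\delta\in[0,1]^d$, the class $S^m_{\rho,\delta}$ consists of the smooth symbols such that
\begin{equation}\label{class}
|\partial_{x^1}^{\gamma_1}\cdots\partial_{x^d}^{\gamma_d}\partial_{\bar\xi_1}^{\alpha_1}\cdots\partial_{\bar\xi_d}^{\alpha_d}a(x,\xi)|
\lesssim_{\alpha,\gamma}\prod_{i=1}^d(1+|\bar\xi_i|)^{m_i-\rho_i|\alpha_i|+\delta_i|\gamma_i|}
\end{equation}
for all multi-indices. With $e(t)=\exp(2\pi\sqrt{-1}\,t)$, the associated operator acts on Schwartz functions by
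\[
T_a(f_1,\dots,f_n)(x)=\int a(x,\xi)\hat f_1(\xi_1)\cdots\hat f_n(\xi_n)\,e(x\cdot(\xi_1+\dots+\xi_n))\,d\xi .
\]
Starting from the multi-parameter Coifman--Meyer theorem of Muscalu, Pipher, Tao and Thiele \cite{MPTT1,MPTT2}, Dai and Lu obtained the following result.

\begin{thm}[\cite{DL}]\label{DLthm}
Let $N_i=1$, $\rho_i=1$ and $\delta_i=m_i=0$ for all $i$. If $1<p_1,\dots,p_n\le\infty$ and $\frac1p=\sum_j\frac1{p_j}>0$, then $T_a$ is bounded from $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$ for every $a\in S^m_{\rho,\delta}$.
\end{thm}

When $\rho_i<1$ a negative order is needed in general, and the main difficulty is to reach the critical one. For one parameter and two functions, the next theorem is due to Miyachi and Tomita when $\delta\le\rho<1$ and to Wang when $\rho<\delta$.

\begin{thm}[\cite{MT1,MT2,MT3,W}]\label{MTW}
Let $d=1$, $n=2$, $\delta<1$, $0<p_1,p_2\le\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. Then $T_a$ is bounded from $H^{p_1}\times H^{p_2}$ to $L^p$ (to $BMO$ if $p=\infty$) for every $a\in S^m_{\rho,\delta}$, provided that
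\[
m\le-N(1-\rho)\max\Big\{\frac12,\frac1{p_1},\frac1{p_2},1-\frac1p,\frac1p-\frac12\Big\}-\frac{N(\delta-\rho)_+}{\max(p,2)} .
\]
\end{thm}

This order is optimal for $\delta\le\rho$. Its optimality for $\rho<\delta$ is stated as an open question in \cite{W}, as is the corresponding linear question for $p\ne2$. Still for $d=1$, Kato, Miyachi and Tomita \cite{KMT} settled the type $(0,0)$ for all $n$ and all exponents. Park and Tomita \cite{PT} proved sharp maximal function estimates for $n$-linear operators of type $(\rho,\rho)$ and order $-nN(1-\rho)/r$, $1<r\le2$. Cao, Du and Yabuta \cite{CDY} characterized bilinear sparse bounds for $\rho>0$, $\delta\le\rho$, $\delta<1$. For linear operators with $\delta=1$ see \cite{Ch,KSt,GZ}.

Less is known for $d\ge2$. Hong and Lu \cite{HL} studied symbolic calculus and boundedness for multi-parameter classes. The bilinear bi-parameter Calder\'on--Vaillancourt theorem was proved by Lu and Zhang \cite{LZ} below the critical order and by Chen, Huang and Lu \cite{CHL} at the critical order. For linear bi-parameter operators see \cite{Cheng}.

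\subsection{Main results}
The aim of this paper is to settle the problem for all the classes \eqref{class}. Let $\varphi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S^i_l=\varphi(2^{-l}D_{x^i})$ for $l\ge0$ and $S^i_l=0$ for $l<0$, and let $\Delta^i_l=S^i_l-S^i_{l-1}$ and $\Delta_k=\Delta^1_{k_1}\cdots\Delta^d_{k_d}$. The product local Hardy and $bmo$ norms are
\[
\|f\|_{h^p}=\Big\|\Big(\sum_{k\in\N^d}|\Delta_kf|^2\Big)^{1/2}\Big\|_{p}\quad(0<p<\infty),\qquad
\|u\|_{bmo}=\sup_{h\in\mathcal S,\ \|h\|_{h^1}\le1}\Big|\int uh\Big| .
\]
We set $h^\infty=L^\infty$, so that $h^p=L^p$ for $1<p\le\infty$. We study the estimate
\begin{equation}\label{goal}
\|T_a(f_1,\dots,f_n)\|_{L^p}\lesssim\prod_{j=1}^n\|f_j\|_{h^{p_j}}\qquad(f_j\in\mathcal S),
\end{equation}
in which \emph{the target $L^p$ is replaced by $bmo$ if $p=\infty$}. Put
\[
q_j=\min(p_j,2),\qquad \Gamma=\sum_{j=1}^n\frac1{q_j},\qquad\kappa=\sum_{j=1}^n\frac1{p_j}-\frac1p,\qquad\sigma_i=\max(\rho_i,\delta_i),
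\]
and define the critical orders
\begin{equation}\label{crit}
m_i^*=-N_i\Big((1-\rho_i)\Gamma-(1-\sigma_i)\min\Big(\frac1p,\frac12\Big)+\rho_i\kappa\Big).
\end{equation}
Call the index $i$ \emph{exceptional} if $\delta_i=1$ and one of the following holds:
\begin{itemize}
\item[(E1)] $\rho_i=1$ and $\kappa=0$;
\item[(E2)] $n=1$, $p_1>1$ and $\rho_i\kappa=0$;
\item[(E3)] $p=\infty$, $0<\rho_i<1$ and $\kappa<1$.
\end{itemize}

\begin{thm}\label{main}
Let $n,d\ge1$, $m\in\R^d$, $\rho,\delta\in[0,1]^d$ and $0<p_1,\dots,p_n,p\le\infty$. Then \eqref{goal} holds for every $a\in S^m_{\rho,\delta}$ if and only if
\begin{equation}\label{cond}
\kappa\ge0,\qquad m_i\le m_i^*\ \text{ for all }i,\qquad m_i<m_i^*\ \text{ for all exceptional }i .
\end{equation}
In that case the constant in \eqref{goal} is controlled by finitely many of the constants in \eqref{class}.
\end{thm}

For the exponents of Theorem \ref{DLthm} this reads as follows.

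\begin{cor}
Let $\delta_i<1$ for all $i$, $1<p_j\le\infty$ and $\frac1p=\sum_j\frac1{p_j}>0$. All operators with symbols in $S^m_{\rho,\delta}$ are bounded from $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$ if and only if, for every $i$,
\[
m_i\le-N_i(1-\rho_i)\Big(\sum_{j=1}^n\max\Big(\frac1{p_j},\frac12\Big)-\min\Big(\frac1p,\frac12\Big)\Big)-\frac{N_i(\delta_i-\rho_i)_+}{\max(p,2)} .
\]
\end{cor}

\begin{rem}
Already for $d=1$, Theorem \ref{main} extends Theorem \ref{MTW} to all $n$, to exponents off the H\"older relation, and to $\delta=1$. The examples in subsection \ref{above} have their frequencies in a single annulus, so they apply to $H^p$ and $BMO$ too. They answer the two optimality questions of \cite{W} affirmatively. For $d=1$ and type $(0,0)$, the result of \cite{KMT} also allows the target $h^p$ and inputs in $bmo$. We do not pursue these refinements, which fail for $\rho=1$ and $n\ge2$, as the pointwise product shows.
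\end{rem}

\subsection{Outline of the proof strategy}
At frequency $|\bar\xi_i|\sim2^{k_i}$ the operator is localized to rectangles with sides $2^{-\rho_ik_i}$. We bound each frequency piece by a product of $L^2$ averages over such rectangles. The tools here are the uniform frequency decomposition and the lattice counting of \cite{MT2,KMT}. When $\rho_i<1$, the bound decays geometrically as the $i$th frequency of any input drops below $2^{k_i}$. Thus every input is effectively lacunary in these parameters, and paraproducts occur only in the parameters with $\rho_i=1$.

At the critical order there is no decay in $k$. We sum over $k$ by H\"older's inequality in iterated sequence norms, using a single estimate for the local averages (Proposition \ref{square}). It combines the hybrid square-maximal functions of \cite{MPTT1} with an $\ell^p$ packing inequality that can be iterated over the parameters (Lemma \ref{pack}). Scalar one-parameter relatives of that inequality are the embedding of $h^p$ into a Wiener amalgam space \cite{GWYZ} and Park's Triebel--Lizorkin estimates \cite{P}. Bounded inputs enter through a Carleson condition and a stopping time in the manner of \cite{CF,FJ}. No symbolic calculus or multi-linear interpolation is used.

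Section 2 contains the preliminaries. Section 3 reduces the operator to local averages, and Section 4 estimates these averages. The sufficiency of \eqref{cond} is proved in Section 5 and its necessity in Section 6.

\section{Notations and preliminaries}

For $s\in\R^d$ put $[s]=\sum_iN_is_i$, $|s|=\sum_i|s_i|$ and $2^sx=(2^{s_i}x^i)_i$. Products such as $\rho k$, minima and maxima are taken coordinatewise, while $k\cdot m$ is the scalar product. For $I\subseteq\{1,\dots,d\}$, the coordinates in $I$ are denoted by $x^I$ and $k_I$. A rectangle is a product of cubes in the factors $\R^{N_i}$. The dyadic rectangles with sides $2^{-\lfloor s_i\rfloor}$ form the family $\D_s$, and $\Omega(s)$ is the union of those contained in a set $\Omega$. Let $\M$ be the strong maximal operator and $\M_\theta g=(\M|g|^\theta)^{1/\theta}$.

We fix $\theta\in(0,1)$ smaller than all Lebesgue and sequence exponents in use, and then $M$ large in terms of $N$ and $\theta$. Define
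\[
w_s(x)=2^{[s]}\prod_i(1+2^{s_i}|x^i|)^{-M},\qquad A_sg=(w_s*|g|^2)^{1/2}.
\]
For $J\ge0$ we have the elementary inequalities
\begin{gather}
w_s*w_{s'}\lesssim w_{\min(s,s')},\qquad 2^{-[s]}w_s\le2^{dMJ}\,2^{-[s']}w_{s'}\quad\text{if all }s_i\ge s_i'-J,\label{w}\\
A_sg(x)\le A_sg(y)\prod_i(1+2^{s_i}|x^i-y^i|)^{M/2}.\label{slow}
\end{gather}
The spectrum of $g$ is the support of $\hat g$. We call $g$ \emph{$l$-limited} if $|\xi^i|\le2^{l_i+1}$ on its spectrum for all $i$. Such a function satisfies
\begin{equation}\label{peetre}
|g(x-y)|\lesssim(1+|2^ly|)^{N/\theta}\M_\theta g(x),\qquad |g|\lesssim A_lg\lesssim\M_\theta g .
\end{equation}
The first bound is Peetre's inequality \cite[1.3.1]{Tr} after a dilation. The others follow from it and the reproducing formula. Testing with unit vectors shows that \eqref{peetre} holds for functions with values in a Hilbert space.

Choose $\chi\in C_c^\infty((-1,1)^N)$ with $\sum_{\nu\in\Z^N}\chi(\xi-\nu)^2=1$, and let $\Box^s_\nu=\chi(2^{-s}D_x-\nu)$. Then, as in \cite{MT2},
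\begin{equation}\label{bessel}
\sum_\nu|\Box_\nu^sg|^2\lesssim(A_sg)^2 .
\end{equation}
Indeed, for $s=0$ the numbers $\Box^0_\nu g(x)$ are the Fourier coefficients of the periodization of $y\mapsto\check\chi(y)g(x-y)$, so Parseval's identity and the Cauchy--Schwarz inequality apply.

\begin{defn}
An \emph{iterated norm} $X$ on sequences $(b_k)_{k\in\N^d}$ is obtained by taking an $\ell^{r_i}$ quasi-norm in each $k_i$, $0<r_i\le\infty$, in a specified order. We write, for example, $\ell^2_I\ell^\infty_{I^c}$, with the outer norm on the left. For $\tau\in[0,1]^d$, a \emph{$\tau$-step sequence} consists of functions $b_k\ge0$ such that $b_k$ is constant on each rectangle of $\D_{\tau k}$.
\end{defn}

H\"older's inequality holds for iterated norms with the same order. Lowering an exponent, or moving an $\ell^\infty$ norm inwards, increases an iterated norm. We use the Fefferman--Stein inequality in the form
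\begin{equation}\label{FS}
\|\M_\theta g_k\|_{L^u(X)}\lesssim\|g_k\|_{L^u(X)}\qquad(u<\infty),
\end{equation}
valid if the infinite exponents of $X$, if any, are innermost. It follows by applying in each variable the boundedness of the lattice maximal operator on $L^v(Y)$, where $1<v<\infty$ and $Y$ is an iterated $\ell^r$ space with exponents in $(1,\infty)$; see \cite{RdF}.

\begin{lem}\label{stop}
Let $b$ be a $\tau$-step sequence with $F=\|b\|_X\in L^u$, $0<u<\infty$. There are decreasing sets $\Omega_\nu$, $\nu\in\Z$, with $\sum_\nu2^{\nu u}|\Omega_\nu|\lesssim\|F\|_u^u$, and partitions $\{b_k\ne0\}=\bigcup_\nu O_{k,\nu}$, with the following property. Each $O_{k,\nu}$ is a union of rectangles $R\in\D_{\tau k}$ such that $R\subseteq\Omega_\nu$ and $F\le2^{\nu+1}$ on at least half of $R$.
\end{lem}

\begin{proof}
Let $\Omega_\nu=\{\M\one_{\{F>2^\nu\}}>1/2\}$. Assign a rectangle $R\in\D_{\tau k}$ on which $b_k\neq0$ to the largest $\nu$ such that $F>2^\nu$ on more than half of $R$.
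\end{proof}

\begin{lem}\label{carleson}
Let $X,X',X''$ have the same order and exponents with $1/r_i=1/r_i'+1/r_i''>0$. Let $0<u<\infty$, and let $b,b'$ be $\tau$-step sequences. If
$\|\one_{\Omega(\tau k)}b'_k\|_{L^{2u}(X'')}\le|\Omega|^{1/(2u)}$
for all measurable $\Omega$, then $\|bb'\|_{L^u(X)}\lesssim\|b\|_{L^u(X')}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{stop} to $F=\|b\|_{X'}$, and put $V_\nu=\|\one_{O_{k,\nu}}b_kb_k'\|_X$. Since
\[
\one_{O_{k,\nu}}b_kb_k'\lesssim\M_\theta\big(\one_{\{F\le2^{\nu+1}\}}\one_{O_{k,\nu}}b_kb_k'\big),
\]
the estimate \eqref{FS}, H\"older's inequality and the hypothesis give $\|V_\nu\|_{2u}\lesssim2^\nu|\Omega_\nu|^{1/(2u)}$. Also $\|bb'\|_X^\theta\le\sum_\nu V_\nu^\theta$, and on $\Omega_\mu\setminus\Omega_{\mu+1}$ only the terms $\nu\le\mu$ contribute. With $\alpha_\nu=2^{\nu u}|\Omega_\nu|$, the Cauchy--Schwarz inequality yields
\[
\|bb'\|^u_{L^u(X)}\lesssim\sum_{\nu\le\mu}2^{(\mu-\nu)u/4}\int_{\Omega_\mu}V_\nu^u
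\lesssim\sum_{\nu\le\mu}2^{-(\mu-\nu)u/4}(\alpha_\mu\alpha_\nu)^{1/2}\lesssim\sum_\nu\alpha_\nu .\qedhere
\]
\end{proof}

\begin{lem}\label{gain}
Let $0<u\le v<\infty$, $\kappa=1/u-1/v$ and $\eta\in[0,\infty)^d$. Let $X,X'$ have the same order, and the same $i$th exponent whenever $\eta_i+\rho_i\kappa=0$. Then every $\rho$-step sequence satisfies
\[
\|2^{-\kappa[\rho k]-\eta\cdot k}b_k\|_{L^v(X')}\lesssim\|b\|_{L^u(X)} .
\]
\end{lem}

\begin{proof}
For $\kappa=0$ this is H\"older's inequality. For $\kappa>0$ use $b_k^\theta\lesssim w_{\rho k}*b_k^\theta$. The kernel $2^{-\theta\kappa[\rho k]-\theta\eta\cdot k}w_{\rho k}(y)$ is a product of $d$ factors. The supremum over $k_i$ of the $i$th factor is $O(|y^i|^{-N_i(1-\theta\kappa)})$, and so is its sum over $k_i$ if $\eta_i+\rho_i\kappa>0$. By Minkowski's inequality,
\[
\|2^{-\kappa[\rho k]-\eta\cdot k}b_k(x)\|_{X'}^\theta\lesssim\int\|b(x-y)\|_X^\theta\prod_i|y^i|^{-N_i(1-\theta\kappa)}\,dy .
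\]
Now apply the Hardy--Littlewood--Sobolev inequality $L^{u/\theta}\to L^{v/\theta}$ in each variable.
\end{proof}

\begin{defn}\label{G}
Let $\tau\in[0,1]^d$, $B\subseteq\{i:\tau_i=1\}$, $0<p\le\infty$ and $q=\min(p,2)$. Put
\[
P^B_k=\prod_{i\in B}S^i_{k_i}\prod_{i\notin B}\Delta^i_{k_i},\qquad
G_k^{\tau,p,B}f=2^{-[k-\tau k](1/q-1/2)}A_{\tau k}(P_k^Bf).
\]
Both vanish if some $k_i<0$.
\end{defn}

By \eqref{slow}, the sequence $(G^{\tau,p,B}_{k-c}f)_k$ is pointwise comparable to a $\tau$-step sequence, uniformly in $c\in\N^d$. Thus the lemmas above apply to such sequences and their products.

\section{Reduction to localized single-scale estimates}

In Sections 3 and 5 we assume \eqref{cond} and fix $a\in S^m_{\rho,\delta}$. We put
\[
E=\{i:\rho_i<1\},\qquad\eta=m^*-m .
\]

\subsection{Decomposition of the operator}
Fix an integer $K$ with $2^K\ge16n$. Expand $f_j=\sum_{l_j}\Delta_{l_j}f_j$, and put $k=\max_jl_j$ and $c_j=k-l_j$. For $i\notin E$, collect the terms with $c_{j,i}\ge K$ into the single operator $S^i_{k_i-K}$. We are left with a sum over $k\in\N^d$ and over the arrays $c=(c_{j,i})$ of nonnegative integers such that $\min_jc_{j,i}=0$ for all $i$, and $c_{j,i}\le K$ for $i\notin E$. The inputs have become
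\[
g_j=P^{B_j}_{l_j}f_j,\qquad l_j=k-c_j,\qquad B_j=\{i\notin E:c_{j,i}=K\}.
\]
We say that the $j$th input is \emph{high in $i$} if $c_{j,i}<K$. Let $n_i\ge1$ be the number of such inputs, and let $|c|=\sum_{j=1}^n|c_j|$.

On the support of $\prod_j\hat g_j(\xi_j)$ we have $1+|\bar\xi_i|\sim2^{k_i}$, so $a$ may be replaced by a smooth truncation $a_k$ to such a region. For $t\in\N^d$ let $a_{k,t}=\psi_t(2^{-\delta k}D_x)a_k$, where $\psi_t$ is the multiplier of $\Delta_t$. Then $a_{k,t}$ is $(\delta k+t)$-limited in $x$, and \eqref{class} gives, for every $L$,
\begin{equation}\label{symb}
|\partial_{\bar\xi_1}^{\alpha_1}\cdots\partial_{\bar\xi_d}^{\alpha_d}a_{k,t}|\lesssim_{L,\alpha}2^{-L|t|+k\cdot m}\prod_i2^{-\rho_ik_i|\alpha_i|}.
\end{equation}
Thus
\begin{equation}\label{decomp}
T_a(f_1,\dots,f_n)=\sum_{c,t}\sum_ku_k,\qquad u_k=u_k^{c,t}=T_{a_{k,t}}(g_1,\dots,g_n).
\end{equation}
The terms are Schwartz functions, and the series converges absolutely in $L^\infty$. It is therefore enough to estimate finite sums in $k$, with a bound that is summable in $c$ and $t$.

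Fix $c,t$ and let $J=C_0(1+|t|)$, where $C_0$ is a large integer. Then $S^i_{k_i+J}u_k=u_k$ for all $i$. Moreover,
\begin{equation}\label{lac}
\Delta^i_lu_k=0\quad\text{if }\delta_i<1,\ n_i=1\text{ and }|l-k_i|>J .
\end{equation}
To check this for $l<k_i-J$, we may assume $k_i>J$. The high input has $i$th frequency at least $2^{k_i-1}$. The other inputs together contribute at most $2^{k_i-3}$, and the symbol contributes at most $2^{\delta_ik_i+t_i+1}\le2^{k_i-3}$.

Put $B_0=\{i:\delta_i=1\}\cup\{i\notin E:n_i\ge2\}$, so that $\sigma_i=1$ on $B_0$. For $h\in\mathcal S$ we get
\begin{equation}\label{dual}
\int u_kh=\sum_{c_0}\int u_k\,P^{B_0}_{k-c_0}h .
\end{equation}
Here $c_0\in\Z^d$ is subject to three conditions: $c_{0,i}\ge-J$ for all $i$, $c_{0,i}=-J$ for $i\in B_0$, and $c_{0,i}\le J$ if $n_i=1$. In particular $|c_{0,i}|\le J$ whenever $\sigma_i=1$.

\subsection{The localized estimates}
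Define
\[
\Pi_k=\prod_{j=1}^nG^{\rho,p_j,B_j}_{k-c_j}f_j,\qquad H_k=2^{-\kappa[\rho k]-\eta\cdot k}\,\Pi_k .
\]

\begin{prop}\label{single}
There is $\eps>0$ such that the following estimates hold for every $L$, with $\omega=2^{-L|t|-\eps|c|}$.
\begin{itemize}
\item[(i)] If $p=\infty$, then $|u_k|\lesssim\omega H_k$.
\item[(ii)] If $p\le1$, then for every fixed $x^{E^c}$ and every dyadic rectangle $R$ in the variables $x^E$ with sides $2^{-\lfloor\sigma_ik_i\rfloor}$,
\[
\Big(\frac1{|R|}\int_R|u_k|^2\,dx^E\Big)^{1/2}\lesssim\omega\inf_{x^E\in R}H_k .
\]
(For $E=\emptyset$ this is a pointwise bound.)
\item[(iii)] If $1<p\le\infty$ and $c_0$ is as in \eqref{dual}, then
\[
\Big|\int u_k\,P^{B_0}_{k-c_0}h\Big|\lesssim\omega\,2^{-\eps|c_0|}\int H_k\,G^{\sigma,p',B_0}_{k-c_0}h .
\]
\end{itemize}
\end{prop}

\begin{proof}
Factors $2^{CJ}$ with $C$ independent of $L$ are harmless, since $L$ is arbitrary in \eqref{symb}. Put
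\[
\Lambda_i=2^{N_i(1-\sigma_i)k_i},\quad\Lambda=\prod_i\Lambda_i,\quad U_j=2^{[l_j-\rho l_j]/2}A_{\rho l_j}g_j,\quad U=2^{-L|t|+k\cdot m}\prod_{j=1}^nU_j .
\]
By \eqref{crit} and Definition \ref{G}, and because $c_{j,i}\le K$ for $i\notin E$,
\begin{equation}\label{norm}
U=2^{-L|t|}\Lambda^{\min(1/p,1/2)}H_k\prod_{j=1}^n2^{-[c_j-\rho c_j]/q_j}\lesssim\omega\,\Lambda^{\min(1/p,1/2)}H_k .
\end{equation}

\emph{Uniform decomposition.} Insert $g_j=\sum_{\nu_j}(\Box^{\rho k}_{\nu_j})^2g_j$ to write $u_k=\sum_{\vec\nu}u_{\vec\nu}$, where $\vec\nu=(\nu_1,\dots,\nu_n)$. Absorb one copy of each cutoff into the symbol. Integration by parts and \eqref{symb} give
\begin{equation}\label{unu}
|u_{\vec\nu}|\lesssim2^{-L|t|+k\cdot m}\prod_j\gamma_j(\nu_j),\qquad\gamma_j(\nu)=w_{\rho k}*|\Box^{\rho k}_\nu g_j| .
\end{equation}
Let $s=\min(l_j,\rho k)$. The sequence $\gamma_j$ is supported in a product set whose $i$th factor has $O(\lambda_{j,i})$ points, where $\lambda_{j,i}=2^{N_i(l_{j,i}-s_i)}$. By \eqref{bessel}, \eqref{peetre} and \eqref{w}, we have $\|\gamma_j\|_{\ell^2}\lesssim A_{\rho k}g_j\lesssim A_sg_j$. Since $s\ge\rho l_j$, the second part of \eqref{w} gives
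\begin{equation}\label{gam}
\lambda_j^{1/2}\|\gamma_j\|_{\ell^2}\lesssim U_j,\qquad\lambda_j=\prod_i\lambda_{j,i}.
\end{equation}
Summing \eqref{unu} by the Cauchy--Schwarz inequality, we get $|u_k|\lesssim U$. This proves (i).

\emph{Counting.} For $\mu\in\Z^N$ let $v_\mu$ be the sum of the $u_{\vec\nu}$ with
\[
2^{\rho k-\sigma k}(\nu_1+\dots+\nu_n)\in\mu+[0,1)^N .
\]
The spectrum of $v_\mu$ lies in $2^{\sigma k}(\mu+O(2^{|t|}))$. We claim that, for every product set $Z=Z_1\times\dots\times Z_d\subseteq\Z^N$,
\begin{equation}\label{count}
\Big(\sum_{\mu\in Z}|v_\mu|^2\Big)^{1/2}\lesssim\beta_1\cdots\beta_d\,U .
\end{equation}
Here one may always take $\beta_i=\Lambda_i^{-1/2}$, and one may take $\beta_i=(\#Z_i)^{1/2}\Lambda_i^{-1}$ if $n_i\ge2$.

First let $d=1$. Each $\mu$ corresponds to $O(D)$ values of $\nu_1+\dots+\nu_n$, where $D=2^{N(\sigma-\rho)k}$. A high input has $\lambda_j\sim D\Lambda$. Let $\gamma=\gamma_1*\dots*\gamma_n$ and $Q=\prod_j\lambda_j^{1/2}\|\gamma_j\|_{\ell^2}$. Young's inequality, with one high input in $\ell^2$ and the others in $\ell^1$, gives $\|\gamma\|_{\ell^2}\lesssim(D\Lambda)^{-1/2}Q$. With two high inputs in $\ell^2$ it gives $\|\gamma\|_{\ell^\infty}\lesssim(D\Lambda)^{-1}Q$. Now sum $\gamma$ over the values corresponding to each $\mu$. The $\ell^2(Z)$ norm of the resulting sequence is bounded by a constant times either of $D^{1/2}\|\gamma\|_{\ell^2}$ and $(\#Z)^{1/2}D\|\gamma\|_{\ell^\infty}$. It is therefore $O(\beta_1Q)$.

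By duality, this is a bound for an $(n+1)$-linear form on $\ell^2$ spaces with a nonnegative kernel. For general $d$, the corresponding kernel is the tensor product of $d$ such kernels. Applying the bound in one factor at a time shows that the norms multiply. With \eqref{unu} and \eqref{gam}, this proves \eqref{count}.

\emph{Proof of (ii).} Let $\phi_R(x^E)$ be a translate and dilate of a fixed Schwartz function, with $|\phi_R|\ge1$ on $R$ and spectrum in $\{|\xi^i|\le2^{\sigma_ik_i},\ i\in E\}$. For $i\notin E$, only $O(1)$ values of $\mu^i$ occur. Hence the spectra of the functions $\phi_Rv_\mu$ in the variables $x^E$ have overlap $O(2^{N|t|})$. By Plancherel's theorem, \eqref{count} and \eqref{slow},
\[
\int_R|u_k|^2dx^E\lesssim2^{N|t|}\Lambda^{-1}\int|\phi_R|^2U^2dx^E\lesssim2^{N|t|}\Lambda^{-1}|R|\inf_RU^2 .
\]
Now use \eqref{norm}.

\emph{Proof of (iii).} Let $l_0=k-c_0$ and $g_0=P^{B_0}_{l_0}h$. Define $\gamma_0$, $\lambda_{0,i}$, $\lambda_0$ and $U_0$ as above, with $\sigma$ in place of $\rho$. Since $l_{0,i}\le k_i+J$, the proof of \eqref{gam} gives $\lambda_0^{1/2}\|\gamma_0\|_{\ell^2}\lesssim2^{CJ}U_0$.

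The integral $\int v_\mu(\Box^{\sigma k}_\nu)^2g_0$ vanishes unless $|\mu+\nu|\lesssim2^{|t|}$. Thus $\mu$ may be restricted to a product set with $\#Z_i\lesssim2^{CJ}\lambda_{0,i}$. We can then take $\beta_i\lesssim2^{CJ}\lambda_{0,i}^{1/2}\Lambda_i^{-1}$ for every $i$. If $n_i\ge2$, this is the second choice in \eqref{count}. If $n_i=1$, it is the first, because then $c_{0,i}\le J$ and $\lambda_{0,i}\ge2^{-N_iJ}\Lambda_i$. The Cauchy--Schwarz inequality gives
\[
\Big|\int u_kg_0\Big|\lesssim2^{CJ}\Lambda^{-1}\int UU_0 .
\]
Let $q_0=\min(p',2)$, so that $1/q_0=1-\min(1/p,1/2)$. We conclude by \eqref{norm} and
\[
\Lambda^{-1/q_0}U_0=2^{-[c_0-\sigma c_0]/q_0}G^{\sigma,p',B_0}_{l_0}h\le2^{CJ-\eps|c_0|}G^{\sigma,p',B_0}_{l_0}h .\qedhere
\]
\end{proof}

\section{Estimates for the localized square functions}

In this section $\tau,p,q,B$ are as in Definition \ref{G}. We write $G_k=G_k^{\tau,p,B}$ and $I=\{i:\tau_i<1\}$.

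\begin{prop}\label{square}
Let $Y=\ell^q_I\,\ell^2_{I^c\setminus B}\,\ell^\infty_B$ and $f\in\mathcal S$.
\begin{itemize}
\item[(a)] If $p<\infty$, then $\|G_kf\|_{L^p(Y)}\lesssim\|f\|_{h^p}$.
\item[(b)] If $p=\infty$, then for all $0<u<\infty$, $\eps'>0$, $c\in\N^d$ and measurable $\Omega$,
\[
\|\one_{\Omega(\tau k)}G_{k-c}f\|_{L^u(Y)}\lesssim_{u,\eps'}2^{\eps'|c|}|\Omega|^{1/u}\|f\|_\infty .
\]
\end{itemize}
\end{prop}

We need compactly supported substitutes for $P_k^B$. In each factor take a smooth $\vartheta_0$, supported in the unit ball, with $\hat\vartheta_0\ne0$ for $|\xi|\le4$, and let $\vartheta_1$ be its Laplacian. Let $\Theta_k^B$ be convolution with $\prod_i2^{N_ik_i}\vartheta(2^{k_i}x^i)$, where $\vartheta=\vartheta_0$ if $i\in B$ or $k_i=0$, and $\vartheta=\vartheta_1$ otherwise. Dividing by its multiplier near the support of the multiplier of $P_k^B$, we obtain
\begin{equation}\label{factor}
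P^B_k=\Theta^B_kQ^B_kP^B_k ,
\end{equation}
where $Q_k^B$ is a convolution with kernel $O(w_k)$. We omit the superscript if $B=\emptyset$.

\begin{lem}\label{hybrid}
For $0<p<2$ and Schwartz functions $f$ with values in a Hilbert space,
\[
\|A_kP^B_kf\|_{L^p(\ell^2_{B^c}\ell^\infty_B)}\lesssim\|f\|_{h^p},\qquad\|f\|_p\lesssim\|f\|_{h^p}.
\]
\end{lem}

\begin{proof}
By \eqref{peetre} and \eqref{FS}, it suffices to prove the first estimate without $A_k$. The case $B=\{1,\dots,d\}$ then gives the second. For $p>1$, bound the supremum over $k_B$ by the maximal operator $\M^B$ in the variables $x^B$, and use \eqref{FS} and the Littlewood--Paley inequalities.

Let $p\le1$. For a sequence $g=(g_l)$ put
\[
W(g)=\Big\|\sum_{l:\ l_B\le k_B,\ l_{B^c}=k_{B^c}}\Theta_lg_l\Big\|_{\ell^2_{B^c}\ell^\infty_B}.
\]
We first check that $\|W(g)\|_2^2\lesssim\sum_l\|g_l\|_2^2$. Write $\Theta_l=\sum_{v\in\Z^d}\Delta_{l+v}\Theta_l$, where $\|\Delta_{l+v}\Theta_l\|_{2\to2}\lesssim2^{-|v|}$. Fix $v$ and the class of $l$ modulo $3$. The functions $\Delta_{l+v}\Theta_lg_l$ are then orthogonal. Each of their partial sums over $l_B\le k_B$ is obtained from the full sum over $l_B$ by applying operators $S^i$, so it is dominated by $\M^B$ of the full sum. The $L^2$ bound follows on summing over $v$.

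Now take $g_l=Q_l\Delta_lf$. By \eqref{factor}, $W(g)$ is the function to be estimated. Let $b_l=\sum_{R\in\D_l}\one_R\sup_R|g_l|$. By \eqref{slow} and \eqref{peetre} we have $b_l\lesssim\M_\theta\Delta_lf$, so $F=\|b\|_{\ell^2}$ satisfies $\|F\|_p\lesssim\|f\|_{h^p}$. Apply Lemma \ref{stop}, and put $g^\nu_l=\one_{O_{l,\nu}}g_l$. Then
\[
\sum_l\|g_l^\nu\|_2^2\le2\int_{\Omega_\nu\cap\{F\le2^{\nu+1}\}}F^2\lesssim4^\nu|\Omega_\nu| .
\]
The function $W(g^\nu)$ is supported in the union of the rectangles $3R$ with $R\subseteq\Omega_\nu$, which has measure $O(|\Omega_\nu|)$. By H\"older's inequality,
\[
\|W(g)\|_p^p\le\sum_\nu\|W(g^\nu)\|_p^p\lesssim\sum_\nu2^{\nu p}|\Omega_\nu|\lesssim\|f\|_{h^p}^p .\qedhere
\]
\end{proof}

\begin{lem}\label{pack}
Let $d=1$, $0\le\tau<1$ and $0<p<2$. If $g_k$, $k\ge0$, are $k$-limited Schwartz functions with values in a Hilbert space, then
\[
\sum_k2^{-kN(1-\tau)(1-p/2)}\|A_{\tau k}g_k\|_p^p\lesssim\big\|\sup_k|g_k|\big\|_p^p .
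\]
\end{lem}

\begin{proof}
The function $t\mapsto t^{p/2}$ is subadditive and $Mp/2>N$. Hence
\[
\|A_{\tau k}g_k\|_p^p\lesssim\sum_{Q\in\D_{\tau k}}|Q|\Big(\frac1{|Q|}\int_Q|g_k|^2\Big)^{p/2}.
\]
Let $F=\sup_k\sum_{R\in\D_k}\one_R\sup_R|g_k|$. By \eqref{peetre}, $\|F\|_p\lesssim\|\sup_k|g_k|\|_p$. With $\Omega_\nu=\{F>2^\nu\}$ we have $|g_k|^2\lesssim\sum_\nu4^\nu\one_{\Omega_\nu(k)}$. By subadditivity again, it suffices to show, for every set $\Omega$, that
\[
\sum_k2^{-kN(1-\tau)(1-p/2)}\sum_{Q\in\D_{\tau k}}|Q|^{1-p/2}|\Omega(k)\cap Q|^{p/2}\lesssim|\Omega| .
\]
Let $Q_k(x)\in\D_{\tau k}$ be the cube containing $x$. The left side is comparable to
\begin{equation}\label{packsum}
\sum_k\int_{\Omega(k)}\big(2^{kN}|\Omega(k)\cap Q_k(x)|\big)^{p/2-1}dx .
\end{equation}
The sets $\Omega(k)$ increase with $k$. If $k_0$ is the first index with $x\in\Omega(k_0)$, then for $k\ge k_0$ the set $\Omega(k)$ contains the cube of $\D_{k_0}$ through $x$. This cube and $Q_k(x)$ are nested, so
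\[
2^{kN}|\Omega(k)\cap Q_k(x)|\ge\min\big(2^{(k-k_0)N},2^{(1-\tau)kN}\big)\ge2^{(1-\tau)(k-k_0)N}.
\]
Thus the sum of the integrands in \eqref{packsum} is $O(1)$ at each point of $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{square}]
\emph{Part (a) for $p<2$.} Fix $k_I$ and $x^I$, and let $w^I_{\tau k}$ be the product of the factors of $w_{\tau k}$ with $i\in I$. Regard $\prod_{i\in I}\Delta^i_{k_i}f$ as a function of $x^{I^c}$ with values in $L^2(w^I_{\tau k}(x^I-y^I)\,dy^I)$. Apply Lemma \ref{hybrid} in the variables $x^{I^c}$, then integrate in $x^I$ and sum over $k_I$. This gives
\[
\|G_kf\|^p_{L^p(Y)}\lesssim\sum_{k_I}\prod_{i\in I}2^{-k_iN_i(1-\tau_i)(1-p/2)}\int\Big(\sum_{k_{I^c}}w^I_{\tau k}*|\Delta_kf|^2\Big)^{p/2}dx ,
\]
where the convolution is in $x^I$. Pick $i\in I$, and freeze the other variables and the other indices of $k_I$. The inner sum and the remaining convolutions define a Hilbert norm, so Lemma \ref{pack} applies in $x^i$. After replacing $\sup_{k_i}$ by the $\ell^2$ norm, we obtain the same right side with $I\setminus\{i\}$ in place of $I$. Repeating this step leads to $\|f\|_{h^p}^p$.

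\emph{Part (a) for $p\ge2$.} Now $Y=\ell^2_{B^c}\ell^\infty_B$. By \eqref{factor} and \eqref{w}, $G_kf\lesssim A_{\tau k}\Theta^B_kf$. Define $w'$ and $A'$ with $M/2$ in place of $M$. It suffices to show that
\begin{equation}\label{large}
\|A'_{\tau k}\Theta_k^Bf\|_{L^u(Y)}\lesssim\|f\|_u\qquad(2\le u<\infty,\ f\in L^u).
\end{equation}
Let $f_{k'}$, $k'=k_{B^c}$, be the result of applying to $f$ the factors of $\Theta^B_k$ with $i\notin B$. Since $\tau_i=1$ on $B$,
\[
\sup_{k_B}(A'_{\tau k}\Theta^B_kf)^2\lesssim(w'_{\tau k})^{B^c}*(\M^Bf_{k'})^2 .
\]
Sum over $k'$ and integrate against a nonnegative $v\in L^{(u/2)'}$. The result is at most a constant times $\int\sum_{k'}(\M^Bf_{k'})^2\,\M^{B^c}v$. Thus \eqref{large} follows from the maximal theorem, \eqref{FS} and the Littlewood--Paley inequality.

\emph{Part (b).} First let $c=0$ and $u\ge2$. For $s\in\N$ let $\Omega^s$ be the union of the dilates $2^{s+3}R$ of all rectangles $R\subseteq\Omega$. The $L^2$ bound for $\M$ gives $|\Omega^s|\lesssim4^{Ns}|\Omega|$. We have
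\[
w_{\tau k}(y)\lesssim\sum_{s\ge0}2^{-sM/2}w'_{\tau k}(y)\,\one_{\{\max_i2^{\tau_ik_i}|y^i|\le2^s\}} .
\]
Since the kernel of $\Theta_k^B$ is supported where $|x^i|\le2^{-k_i}$, it follows that
\[
\one_{\Omega(\tau k)}G_kf\lesssim\sum_{s\ge0}2^{-sM/4}A'_{\tau k}\Theta^B_k(f\one_{\Omega^s}) .
\]
Now \eqref{large} gives (b) in this case.

For general $c$ and $k\ge c$ we have $\Omega(\tau k)\subseteq\Omega'(\tau(k-c))$, where $\Omega'=\{\M\one_\Omega\ge2^{-N|c|}\}$. So the estimate holds with a constant $O(4^{N|c|/u})$, which proves (b) for large $u$. Smaller $u$ follow by H\"older's inequality, because the functions are supported in $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{main}: sufficiency}

\subsection{Strategy of the proof}
Normalize $\|f_j\|_{h^{p_j}}=1$ and fix $c,t$. We shall show that the target norm of $\sum_ku_k$ is
\begin{equation}\label{aim}
O\big(2^{CJ}2^{\eps|c|/2}\,\omega\big).
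\end{equation}
Order the indices, from the outside to the inside, as
\[
E,\qquad I_2=E^c\setminus B_0,\qquad I_1=E^c\cap B_0 .
\]
Let $X$ be the iterated norm with this order and with exponents $r_i=1/\Gamma$ for $i\in E$ and $r_i=2/n_i$ for $i\notin E$. Put $1/p_*=\sum_{j=1}^n1/p_j$.

The norm $Y$ in Proposition \ref{square} for the $j$th input dominates the norm with the same exponents in our order. The reciprocals of these exponents add up, over $j$, to $1/r_i$. Apply H\"older's inequality separately to the inputs with $p_j<\infty$ and to those with $p_j=\infty$. If both groups are present, combine them by Lemma \ref{carleson}. With $\eps'=\eps/2$ we obtain
\begin{align}
\|\Pi\|_{L^{p_*}(X)}&\lesssim2^{\eps|c|/2}&&\text{if }p_*<\infty,\label{prod}\\
\|\one_{\Omega(\rho k)}\Pi_k\|_{L^2(X)}&\lesssim2^{\eps|c|/2}|\Omega|^{1/2}&&\text{if }p_*=\infty.\label{prodinf}
\end{align}
Clearly $r_i\le2$ for all $i$, and $r_i\le p_*\le p$ for $i\in E$. We also claim that
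\begin{equation}\label{slack}
\text{every }i\in B_0\text{ satisfies }r_i\le1\text{ or }\eta_i+\rho_i\kappa>0 .
\end{equation}
This is clear if $i\notin E$ and $n_i\ge2$. Suppose that $\delta_i=1$ and $\eta_i=\rho_i\kappa=0$. By \eqref{cond}, $i$ is not exceptional. As (E1) fails, $i\in E$. As (E2) fails, $n\ge2$ or $p_1\le1$. Hence $r_i=1/\Gamma\le1$.

\subsection{Estimates for $0<p\le1$}
Fix $k_E$ and put $V_{k'}=\sum_{k_{I_1}}u_k$, where $k'=k_{I_2}$. Consider these as functions of $x^{I_2}$, with the other variables frozen. By \eqref{lac}, $\Delta_lV_{k'}=0$ unless $|l_i-k_i|\le J$ for all $i\in I_2$. In that case $|\Delta_lV_{k'}|\lesssim2^{CJ}\M_\theta V_{k'}$ by \eqref{peetre}. Let $X'=\ell^2_{I_2}\ell^1_{I_1}$. The second estimate of Lemma \ref{hybrid} and \eqref{FS} give
\[
\Big\|\sum_{k_{E^c}}u_k\Big\|_p^p\lesssim2^{CJ}\int\|u_k\|_{X'}^p\,dx .
\]
The rectangles $R$ in Proposition \ref{single}(ii) do not depend on $k_{E^c}$, and the exponents of $X'$ are at most $2$. By H\"older's and Minkowski's inequalities,
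\[
\int_R\|u_k\|^p_{X'}dx^E\le|R|\,\Big\|\Big(\frac1{|R|}\int_R|u_k|^2dx^E\Big)^{1/2}\Big\|_{X'}^p\lesssim\omega^p\int_R\|H_k\|_{X'}^pdx^E .
\]
Sum over $R$, integrate in $x^{E^c}$, and use the subadditivity of $\|\cdot\|_p^p$ to sum over $k_E$. We get
\[
\Big\|\sum_ku_k\Big\|_p\lesssim2^{CJ}\omega\,\|H\|_{L^p(\ell^p_E\ell^2_{I_2}\ell^1_{I_1})} .
\]
Now \eqref{aim} follows from Lemma \ref{gain}, \eqref{prod} and \eqref{slack}.

\subsection{Estimates for $1<p<\infty$}
Let $X_1$ be the iterated norm, in our order, with exponent $1$ on $B_0$ and $2$ off $B_0$. Let $X_1^*$ have the conjugate exponents. By Lemma \ref{gain}, \eqref{prod} and \eqref{slack}, and by Proposition \ref{square}(a),
\[
\|H\|_{L^p(X_1)}\lesssim2^{\eps|c|/2},\qquad\|G^{\sigma,p',B_0}_{k-c_0}h\|_{L^{p'}(X_1^*)}\lesssim\|h\|_{p'} .
\]
The second bound is uniform in $c_0$, because a shift of the indices does not increase the norm. Hence \eqref{dual}, Proposition \ref{single}(iii) and H\"older's inequality give \eqref{aim}.

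\subsection{Estimates for $p=\infty$}
Here $\kappa=1/p_*$. Suppose first that $\kappa\ge1$. The sets
$Z_k=\{y:1\le2^{\rho_ik_i}|y^i|<2\text{ for all }i\}$
have measure comparable to $2^{-[\rho k]}$, and they are disjoint when $k_E$ is fixed. By \eqref{slow},
\[
\Big(\sum_kH_k(x)\Big)^{p_*}\le\sum_k2^{-[\rho k]}\Pi_k(x)^{p_*}\lesssim\sum_k\int_{x+Z_k}\Pi_k^{p_*}\le\int\sum_{k_E}\sup_{k_{E^c}}\Pi_k^{p_*}\le\|\Pi\|^{p_*}_{L^{p_*}(X)} .
\]
Proposition \ref{single}(i) and \eqref{prod} give \eqref{aim} in $L^\infty$. This implies the bound in $bmo$, since $\|h\|_1\lesssim\|h\|_{h^1}$.

Now let $\kappa<1$ and $\|h\|_{h^1}\le1$. Let $\mathbb E_{\rho k}$ denote averaging over the rectangles of $\D_{\rho k}$, and define the $\rho$-step sequence
\[
b_k=2^{-\eta\cdot k/2}\,\mathbb E_{\rho k}G^{\sigma,1,B_0}_{k-c_0}h .
\]
We claim that $\|b\|_{L^1(X_1^*)}\lesssim2^{CJ}$. By \eqref{slow}, the averaging in $x^{E^c}$ can be removed at the cost of a factor $2^{CJ}$. Let $I=\{i\in E:\sigma_i<1\text{ or }\eta_i>0\}$. An index $i\in E\setminus I$ has $\delta_i=1$ and is not exceptional, so $\rho_i=0$ by (E3). Thus, for fixed $k_I$, the averaging in $x^E$ does not depend on the other indices, and Minkowski's inequality removes it. It follows that
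\[
\sum_{k_I}\|b_k\|_{L^1(\ell^2_{I^c\setminus B_0}\ell^\infty_{B_0\setminus I})}\lesssim2^{CJ}.
\]
Here the indices with $\sigma_i<1$ are summed by Proposition \ref{square}(a), and the other indices of $I$ by the factor $2^{-\eta\cdot k/2}$. The left side dominates $\|b\|_{L^1(X_1^*)}$, which proves the claim.

Let $X_2$ have our order, with exponents $r_i$ on $B_0$ and $(1/r_i+1/2)^{-1}\le1$ off $B_0$. Then
\[
\|\Pi b\|_{L^{1/(1+\kappa)}(X_2)}\lesssim2^{CJ}2^{\eps|c|/2}.
\]
For $\kappa>0$ this follows from \eqref{prod} and H\"older's inequality, and for $\kappa=0$ from \eqref{prodinf} and Lemma \ref{carleson}. Since $\Pi$ is comparable to a $\rho$-step sequence, Lemma \ref{gain} and \eqref{slack} give
\[
\sum_k\int H_k\,G^{\sigma,1,B_0}_{k-c_0}h\lesssim\sum_k\int2^{-\kappa[\rho k]-\eta\cdot k/2}\,\Pi_kb_k\lesssim2^{CJ}2^{\eps|c|/2}.
\]
Together with \eqref{dual} and Proposition \ref{single}(iii), this proves \eqref{aim}.

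\subsection{Conclusion}
For $L$ large, the bound \eqref{aim} is $O(2^{-|t|-\eps|c|/2})$. Its $\min(1,p)$th power is summable over $c$ and $t$, so \eqref{decomp} gives \eqref{goal}. Only finitely many derivatives of $a$ have been used. \qed

\section{Proof of Theorem \ref{main}: necessity}

\subsection{Reduction to one parameter}
Assume that \eqref{goal} holds for all $a\in S^m_{\rho,\delta}$. The best constant is a lower semicontinuous quasi-seminorm on this Fr\'echet space. By Baire's theorem it is bounded on bounded sets of symbols.

In each factor fix a Schwartz function $\phi\ge0$ that is positive on the cube $[-1,1]^{N_i}$ and has spectrum in $\{|\xi|\le1/(10n)\}$. Given a symbol in the $i$th parameter, multiply it by $\prod_{i'\ne i}\prod_j\varphi(\xi_j^{i'})$, and test on tensor products with $\phi$ in the other variables. If $p=\infty$, do the same with the dual function. This shows that \eqref{goal} holds for each one-parameter class $S^{m_i}_{\rho_i,\delta_i}$. So let $d=1$.

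Taking $a=\prod_j\varphi(\xi_j)$ and $f_j=\phi(\lambda\,\cdot)$ with $\lambda\to0$ gives $\kappa\ge0$. We also note that if $g$ has spectrum in an annulus $|\xi|\sim2^k$, $k\ge0$, then
\begin{equation}\label{annulus}
\|g\|_{h^u}\lesssim\|g\|_u\quad(0<u\le\infty),\qquad\|g\|_\infty\lesssim\|g\|_{bmo}.
\end{equation}
The first bound follows from \eqref{peetre}. The second follows by testing against a reproducing kernel for the annulus.

\subsection{Orders above the critical one}\label{above}
We add an $x$-dependent frequency shift to lattice examples of the kind used in \cite{MT1,KMT,KS}. Let $s=s_k=2^{\rho k}$ and $R=\lceil2^{(1-\rho)k}\rceil$. We choose coefficients $\epsilon_j(\nu)\in[-1,1]$ for $\nu\in\{R,\dots,3R\}^N$. If $p_j\ge2$, they are tensor products of Rudin--Shapiro signs. If $p_j<2$, they are $\beta(\nu/R)$, where $\beta\in C_c^\infty((1,3)^N)$ equals $1$ on $[3/2,5/2]^N$. Then
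\[
F_{j,k}(x)=R^{-N(1-1/q_j)}\sum_\nu\epsilon_j(\nu)e(s\nu\cdot x)
\]
has $L^{p_j}$ mean $O(1)$ over its period cube. This is the Rudin--Shapiro bound in the first case and follows from Poisson summation in the second. Put
\[
\Phi_{\vec\nu}(\xi)=R^{-N\Gamma}\prod_j\epsilon_j(\nu_j)\,\varphi\big(8(\xi_j/s-\nu_j)\big),\qquad\bar\nu=\nu_1+\dots+\nu_n .
\]
These multipliers have disjoint supports, on which all $|\xi_j|\sim2^k$. If $\phi_1,\dots,\phi_n$ have spectra in $\{|\xi|\le s/8\}$, then
\begin{equation}\label{block}
T_{\Phi_{\vec\nu}}(\phi_1F_{1,k},\dots,\phi_nF_{n,k})=W_{\vec\nu}\,e(s\bar\nu\cdot x)\,\phi_1\cdots\phi_n ,
\end{equation}
where $W_{\vec\nu}=R^{-Nn}\prod_j\epsilon_j(\nu_j)^2\ge0$ and $\sum_{\vec\nu}W_{\vec\nu}\sim1$.

Let $D=2^{\sigma k}$ and $\Lambda=(2^k/D)^N$, and let $\mu(\vec\nu)=\lceil s\bar\nu/D\rceil$, coordinatewise. For signs $\zeta_\mu$ define
\[
a(x,\xi)=2^{km}R^{N\Gamma}\sum_{\vec\nu}\zeta_{\mu(\vec\nu)}\,e\big((D\mu(\vec\nu)-s\bar\nu)\cdot x\big)\,\Phi_{\vec\nu}(\xi).
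\]
The frequency $D\mu(\vec\nu)-s\bar\nu$ is zero if $\delta\le\rho$, and is $O(2^{\delta k})$ otherwise. So these symbols form a bounded set in $S^m_{\rho,\delta}$. Take $f_j=\phi(s\,\cdot)F_{j,k}$. Then $\|f_j\|_{h^{p_j}}\lesssim s^{-N/p_j}$ by \eqref{annulus}, and \eqref{block} gives
\[
T_a(f_1,\dots,f_n)(x)=2^{km}R^{N\Gamma}\phi(sx)^n\sum_\mu\zeta_\mu W'_\mu\,e(D\mu\cdot x).
\]
Here $W'_\mu\ge0$, $\sum_\mu W'_\mu\sim1$ and $|D\mu|\sim2^k$, so there are $O(\Lambda)$ terms.

If all $\zeta_\mu=1$, the last sum has modulus $\gtrsim1$ on a ball of radius $\sim2^{-k}$. Its $L^p$ mean over a period cube is then $\gtrsim\Lambda^{-1/p}$. For $p<\infty$, Khintchine's inequality provides signs for which the mean is $\gtrsim\|W'\|_{\ell^2}\gtrsim\Lambda^{-1/2}$. Hence \eqref{goal}, together with \eqref{annulus} if $p=\infty$, implies
\[
2^{km}R^{N\Gamma}s^{-N/p}\Lambda^{-\min(1/p,1/2)}\lesssim\prod_js^{-N/p_j}.
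\]
Letting $k\to\infty$ gives $m\le m^*$.

\subsection{The exceptional cases}
Let $\delta=1$ and $m=m^*=-N((1-\rho)\Gamma+\rho\kappa)$. Put $z=(1,0,\dots,0)$ and
\[
a_k(x,\xi)=\Big(\sum_{\vec\nu}W_{\vec\nu}\Big)^{-1}\sum_{\vec\nu}e(-s_k\bar\nu\cdot x)\Phi_{\vec\nu}(\xi).
\]
By \eqref{block}, $T_{a_k}(\phi_1F_{1,k},\dots,\phi_nF_{n,k})=\phi_1\cdots\phi_n$. Below, $\K$ is a finite set of positive multiples of a large fixed integer, so that the annuli belonging to different $k\in\K$ are disjoint. The symbols $\sum_{k\in\K}\pm s_k^{-N\kappa}a_k$ form a bounded set in $S^m_{\rho,1}$.

\smallskip
\emph{Case (E1).} Here $m=0$. Following Ching \cite{Ch}, consider the symbols
\[
a(x,\xi)=\sum_{k=1}^Le(-4^kz\cdot x)\,\varphi\big(8(4^{-k}\xi_1-z)\big)\prod_{j\ge2}\varphi(4^{-k}\xi_j),
\]
which are bounded in $S^0_{1,1}$. Let $f_1=\phi g$ and $f_j=\phi$ for $j\ge2$. If $p<\infty$, we may assume $p_1<\infty$. For $g=\sum_{k=1}^Le(4^kz\cdot x)$ we have $\|f_1\|_{h^{p_1}}\lesssim L^{1/2}$, while the output is $L\phi^n$. If $p=\infty$, all $p_j=\infty$, and we take the Riesz product
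\[
g(x)=\prod_{k=1}^L\big(1+\sqrt{-1}\,L^{-1/2}\cos(2\pi4^kz\cdot x)\big),\qquad|g|\le2 .
\]
When the output is integrated against $\phi$, only the frequency $4^kz$ of $g$ contributes to the $k$th term. The integral therefore has modulus $\frac12L^{1/2}\int\phi^{n+1}$. In both situations \eqref{goal} fails as $L\to\infty$.

\smallskip
\emph{Case (E3).} All $p_j>1$, since $\sum_j1/p_j=\kappa<1$. Let $\tilde\phi(x)=(z\cdot x)\phi(x)$. As $\rho>0$ and $\tilde\phi(0)=0$, we have $\sum_k|\tilde\phi(s_kx)|\lesssim1$. By H\"older's inequality, the functions
\[
f_j(x)=\sum_{k\in\K}s_k^{N/p_j}\tilde\phi(s_kx)F_{j,k}(x)
\]
satisfy $\|f_j\|_{p_j}\lesssim(\#\K)^{1/p_j}$. For large $k_0$ choose $\K\subseteq[k_0,k_0/\rho]$ with $\#\K\sim k_0$. The symbols
\[
a(x,\xi)=e(2^{k_0}z\cdot x)\sum_{k\in\K}s_k^{-N\kappa}a_k(x,\xi)\,e\big(z\cdot(\xi_1+\dots+\xi_n)/s_k\big)
\]
are bounded in $S^m_{\rho,1}$. Since $z/s_k$ is a period of $F_{j,k}$, the output is
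\[
e(2^{k_0}z\cdot x)\sum_{k\in\K}\tilde\phi(s_kx+z)^n .
\]
Its spectrum lies in $|\xi|\sim2^{k_0}$, and its value at the origin is comparable to $k_0$. By \eqref{annulus}, the estimate \eqref{goal} would give $k_0\lesssim k_0^\kappa$, which is false.

\smallskip
\emph{Case (E2).} Here $s_k^{-N\kappa}=1$. If $p_1<\infty$, Khintchine's inequality provides signs $\zeta_k$ such that $f=\phi\sum_{k\in\K}\zeta_kF_{1,k}$ satisfies $\|f\|_{p_1}\lesssim(\#\K)^{1/q_1}$. For $a=\sum_{k\in\K}\zeta_ka_k$ we have $T_af=(\#\K)\phi$. Since $q_1>1$, this contradicts \eqref{goal}.

If $p_1=\infty$, then $p=\infty$ and $\kappa=0$. In view of (E1) and (E3), only $\rho=0$ remains, with $m=-N/2$. For arbitrary signs $\zeta_\nu$, $\nu\in\Z^N$, put
\[
a(x,\xi)=\sum_\nu\zeta_\nu(1+|\nu|)^{-N/2}e(-\nu\cdot x)\,\varphi(8(\xi-\nu)).
\]
If $g$ is a trigonometric polynomial, then $T_a(\phi g)=\phi\sum_\nu\zeta_\nu(1+|\nu|)^{-N/2}\hat g(\nu)$. So \eqref{goal} implies that all the sequences $\zeta_\nu(1+|\nu|)^{-N/2}$ are Fourier coefficients of measures on the torus with uniformly bounded mass. As in the classical Orlicz--Paley--Sidon argument, convolve these measures with Fej\'er kernels and average over the signs. Khintchine's inequality gives $\sum_\nu(1+|\nu|)^{-N}<\infty$, which is false.

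\smallskip
Thus $m<m^*$ in every exceptional case, and Theorem \ref{main} is proved. \qed

\end{document}
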